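\documentclass[tbtags]{article}
\usepackage{amsmath,amsfonts,amsthm,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\E}{\mathbf E}
\newcommand{\Pp}{\mathbf P}
\newcommand{\Var}{\mathbf{Var}}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cN}{\mathcal N}
\newcommand{\cP}{\mathcal P}
\newcommand{\re}{\operatorname{Re}}

\begin{document}
\sloppy

\title{Gaussian fluctuations of branch lengths\\ in arbitrary pedigrees}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove a Berry--Esseen theorem for the genealogy of $n$ genes in an arbitrary
pedigree, that is, for an arbitrary finite system of coalescing Markov chains. Let
$F$ be the total length, the external length or the length of a fixed order, measured
up to time $t$, and let $\sigma^2$ be its variance. Then the Kolmogorov distance of
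$F$ from the normal law is at most $Cn^{\varepsilon}t/\sigma$, where $C$ does not
depend on the model. No exchangeability, homogeneity or mixing is assumed, and the
rate is optimal up to the factor $n^\varepsilon$. A central limit theorem for the site
frequency spectrum follows. For Beta$(2-\alpha,\alpha)$-coalescents we deduce that the
stable fluctuations of the external length are determined by the reproduction events
alone, and that the remainder is conditionally Gaussian of order $n^{3/2-\alpha}$.
\end{abstract}

\section{Introduction and main results}

Genes are passed on through the pedigree of a population. Once the pedigree is fixed,
each gene picks its parental gene independently of all others. The ancestral lines of
a sample are then coalescing Markov chains, in general inhomogeneous in space and
time. The same description applies to Wright--Fisher and stepping stone models, and to
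a $\Lambda$-coalescent given its Poisson process of reproduction events. In data such
a genealogy is seen through its branch lengths. Under the infinite sites model, the
number of mutations carried by exactly $k$ of the $n$ sampled genes is Poisson, with a
parameter proportional to the total length $\ell_{n,k}$ of the branches that have $k$
leaves. The case $k=1$ is the external length $\ell_n$.

The fluctuations of these lengths have been determined one model at a time. For
Kingman's coalescent they are Gaussian, by Janson and Kersting \cite{jk} and Dahmer
and Kersting \cite{dk}. For the Beta$(2-\alpha,\alpha)$-coalescent with $1<\alpha<2$,
Kersting, Stanciu and Wakolbinger \cite{ksw} proved that
\begin{align}\label{stable}
\frac{\ell_n-c_1n^{2-\alpha}}{n^{\frac1\alpha+1-\alpha}}\ \stackrel d\to\ c_2\varsigma
\end{align}
with explicit constants $c_1,c_2>0$ and an $\alpha$-stable variable $\varsigma$. The
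total length was treated by Kersting \cite{ke}, and the joint law of several orders by
Birkner, Dahmer, Diehl and Kersting \cite{bddk}. Diehl and Kersting \cite{dik} have
laws of large numbers for general $\Lambda$-coalescents without dust. All these proofs
rest on exchangeability, which reduces the tree to a Markov chain of low dimension.

Results like \eqref{stable} average over the history of the population. But all loci
of a genome share one pedigree, so it is the law \emph{given} the pedigree that
governs the variation between loci. This conditional law has been studied by Alberti,
Birkner, Fan and Wakeley \cite{abfw} and Newman \cite{ne}, for a fixed sample size and
for pedigrees drawn from particular models.

Here we treat large samples, and we make no assumption on the pedigree. By a
\emph{pedigree} we mean a set $V=\{1,\dots,N\}$ of genes, numbered from the present
into the past, together with independent random variables
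\[ \pi_v\in\{v+1,\dots,N\}\cup\{\infty\}\ ,\qquad v\in V\ , \]
whose laws are arbitrary. We call $\pi_v$ the parent of $v$, and $v$ a child of
$\pi_v$. The \emph{line} of $v$ consists of the finite terms of
$v,\pi_v,\pi_{\pi_v},\dots$ A \emph{sample} is a non-random set $I\subset V$ with $n$
elements, and
\[ Z_v=\#\{i\in I: v\text{ lies on the line of }i\}\ . \]
A \emph{statistic of order $r$ and span $t$} is a random variable
\begin{align}\label{stat}
F=\sum_{v\in V}\varphi_v(Z_v)
\end{align}
with non-random real functions $\varphi_v$ such that $\varphi_v(0)=0$,
$\varphi_v(a)=\varphi_v(r+1)$ for $a>r$, and almost surely
\[ \sum_{v\text{ on the line of }i}\|\varphi_v\|_\infty\le t\qquad\text{for all }i\in I\ . \]
For example, give each gene a lifetime $w_v\ge0$, with sum at most $t$ along every
line. Then $\varphi_v(a)=w_v1_{\{a=k\}}$ yields $\ell_{n,k}$, and
$\varphi_v(a)=w_v1_{\{a\ge1\}}$ yields the total length. If there are discrete
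generations, then the number of genes in a given generation with exactly $k$ sampled
descendants is a statistic of span $1$, however far back this generation lies.

Let $\Phi$ denote the standard normal distribution function.

\begin{theorem}\label{main}
For $r\in\mathbb N$ and $\varepsilon>0$ there is a constant $C=C(r,\varepsilon)$ with
the following property. For every pedigree, every sample of size $n$ and every
statistic $F$ of order $r$ and span $t$ with variance $\sigma^2>0$,
\begin{align}\label{BE}
\sup_{x\in\mathbb R}\big|\Pp(F-\E F\le\sigma x)-\Phi(x)\big|\le C\,n^\varepsilon\,\frac t\sigma\ .
\end{align}
Moreover $\Pp(|F-\E F|\ge\sigma x)\le4e^{-x^2/4}$ for $0\le x\le\sigma/(Cn^\varepsilon t)$.
\end{theorem}

Thus $F$ is asymptotically normal as soon as its standard deviation exceeds the
possible contribution of a single line by a factor $n^\delta$, for some $\delta>0$.
The lines are allowed to merge into one tree. Linear combinations of statistics are
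statistics, so joint laws for several orders, times and places are covered as well.
The constant does not depend on $N$, and $|F|\le nt$. Hence \eqref{BE} carries over to
limits in distribution with $n$, $r$, $t$ fixed, and in this way to coalescing chains
in continuous time and to structured coalescents.

The order $t/\sigma$ cannot be improved, because an integer-valued statistic with
$t=1$ and $\sigma\ge1$ has an atom of mass at least $c/\sigma$. We do not know whether
the factor $n^\varepsilon$ can be removed. Because of this factor, \eqref{BE} does not
by itself contain the results of \cite{jk,dk}, where $\sigma$ exceeds the longest
relevant branch only logarithmically.

Two special cases of our setting are well studied. A pedigree with a single parental
generation is a multinomial occupancy scheme; see Barbour and Gnedin \cite{bg} for the
central limit theorem and Englund \cite{en} and Barbour \cite{ba} for sharp rates. For
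coalescing particles on the line which cannot jump over each other, counts at a fixed
time are known to be asymptotically normal; see Glinyanaya and Fomichov \cite{gf} and
\'Sniady \cite{sn}. The arguments there use the independence of the balls or the order
of the line. Neither is available for \eqref{stat}.

In the next two consequences the variance no longer appears among the hypotheses. The
first concerns the site frequency spectrum.

\begin{corollary}\label{sfs}
Fix $r\in\mathbb N$ and $\delta>0$. For each $n$ take any pedigree, any sample of size
$n$, and lifetimes with sum at most $t_n$ along every line. Given the genealogy, let
$\xi_n=(\xi_{n,1},\dots,\xi_{n,r})$ have independent Poisson entries with parameters
$\theta_n\ell_{n,k}$. Let $\Sigma_n$ be the covariance matrix of $\xi_n$. If
$\E\xi_{n,k}\ge n^\delta(1+\theta_nt_n)^2$ for $k=1,\dots,r$, then
$\Sigma_n^{-1/2}(\xi_n-\E\xi_n)$ converges in distribution to a standard normal vector.
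\end{corollary}

The second concerns Mendelian inheritance. Consider finite generations $0,1,\dots,t$
of diploid individuals, counted backwards. Each gene of generation $g<t$ is assigned
to an individual of generation $g+1$, in an arbitrary non-random way, and picks one of
the two genes of this individual by a fair coin.

\begin{corollary}\label{mendel}
Suppose that at most $\nu$ genes are assigned to any individual. Sample $n$ genes in
generation $0$, let $n_g$ be the number of their ancestral genes in generation $g$,
and let $L=n_1+\dots+n_t$. If $\E(n-n_t)>0$, then
\[ \sup_x\Big|\Pp\Big(\frac{L-\E L}{\sqrt{\Var L}}\le x\Big)-\Phi(x)\Big|
\le C(\nu,\varepsilon)\,\frac{n^\varepsilon\,t}{\sqrt{\E(n-n_t)}}\ . \]
\end{corollary}

Finally we return to \eqref{stable}. Let $\Lambda$ be the Beta$(2-\alpha,\alpha)$
distribution and let $\cP$ be a Poisson process on $(0,\infty)\times(0,1)$ with
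intensity $ds\,p^{-2}\Lambda(dp)$. At each point $(s,p)$ of $\cP$ the lineages present
at time $s$ are marked independently with probability $p$, and the marked ones merge.
Here $\cP$ plays the role of the pedigree.

\begin{theorem}\label{beta}
Let $1<\alpha<2$. There are a constant $c>0$ and $\cP$-measurable random variables
$\sigma_n$ with $\Pp(\sigma_n\ge cn^{3/2-\alpha})\to1$ and
$\E\sigma_n^2=O(n^{3-2\alpha})$, such that
\[ \sup_x\Big|\Pp\big(\ell_n-\E[\ell_n\mid\cP]\le\sigma_nx\ \big|\ \cP\big)-\Phi(x)\Big|\ \to\ 0 \]
in probability. In particular \eqref{stable} holds with $\E[\ell_n\mid\cP]$ in place
of $\ell_n$.
\end{theorem}

So genealogies that are driven by the same reproduction events share the same stable
variable $\varsigma$, and averaging over loci does not remove it. The theorem also
shows that Theorem \ref{main} fails for mixtures of pedigrees.

\section{Heuristics and outline}

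This section describes the plan; the proofs do not depend on it. Reveal the parents
$\pi_1,\pi_2,\dots$ one after the other, and let $d_vF$ be the martingale differences
of $F$. Their number $N$ is not bounded in terms of $n$, so we have to treat them in
groups. The genealogy consists of fewer than $2n$ branches. If a branch $e$ is cut at
its lower end, the lines passing through it are lost, and $F$ changes by an amount
$D_eF$. The pruned statistic does not notice the steps which the branch $e$ takes.
Hence
\[ d_vF=-d_vD_eF\qquad\text{for all $v$ on the branch $e$}, \]
and all steps of a branch are controlled by one random variable. This gives
$\Var F\le\E\sum_e(D_eF)^2$, an analogue of the Efron--Stein inequality \cite{es} with
one term per branch (Lemma \ref{prune}).

Next, cuts at several branches interact only if these branches are close to each other
\emph{in the genealogy}. So the higher differences $D_{e_1}\cdots D_{e_j}F$ have a
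bounded absolute sum over $e_2,\dots,e_j$, whatever the geometry of the pedigree may
be (Lemma \ref{local}). It is known from Chatterjee's second order Poincar\'e
inequalities \cite{ch} that small second derivatives lead to normality. We use
differences of all orders. The main step is to show that their summability is
inherited, up to a factor $n^\varepsilon$, by martingale brackets such as
$\sum_v(d_vF)^2$ (Lemma \ref{brackets}).

Cumulants are expectations of iterated brackets. Recursions of this kind are due to
Lacoin, Rhodes and Vargas \cite{lrv} and Friz, Gatheral and Radoi\v ci\'c \cite{fgr},
and in the presence of jumps to Fukasawa and Matsushita \cite{fm}. A discrete version
shows, for $t=1$, that $\E e^{zF}\approx e^{K(z)}$ on the disc
$|z|\le n^{-\varepsilon}$, where $K$ is a polynomial of bounded degree (Lemma
\ref{key}).

Up to here the variance has played no role. It enters through the inequality
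$|\E e^{zF}|\le\E e^{F\re z}$, which forces the quadratic coefficient of $K$ to
dominate the higher ones (Lemma \ref{ridge}). This is the idea behind Marcinkiewicz's
theorem. Its use for Berry--Esseen bounds is due to Michelen and Sahasrabudhe
\cite{ms}; see also Eremenko and Fryntov \cite{ef}.

\section{Proofs}

By scaling we may take $t=1$, and we do so until Lemma \ref{key} has been proved. Then
$|F|\le n$ and $\sigma\le n$. We deduce Theorem \ref{main} from two lemmas, of which
the first carries the probabilistic content.

\begin{lemma}\label{key}
Let $r\in\mathbb N$, $0<\varepsilon<1$ and $\rho=n^{-\varepsilon}$. There are integers
$M\ge3$ and $n_0\ge2$, depending only on $r$ and $\varepsilon$, such that for
$n\ge n_0$ every statistic $F$ of order $r$ and span $1$ admits a real polynomial
\[ K(z)=z\,\E F+\tfrac12\sigma^2z^2+\sum_{m=3}^Mk_mz^m \]
with
\begin{align}\label{approx}
\big|e^{K(z)}-\E e^{zF}\big|\le\frac{|z|}{\rho\,n^2}\;\E e^{F\re z}
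\qquad\text{for all complex $z$ with }|z|\le\rho\ .
\end{align}
\end{lemma}

\begin{lemma}\label{ridge}
For $M\ge3$ there is a constant $C_M$ such that every real polynomial
$p(z)=\sum_{m=1}^Ma_mz^m$ with $\re p(z)\le p(\re z)+1$ for $|z|\le1$ satisfies
$\max_{m\ge3}|a_m|\le C_M(1+|a_2|)$.
\end{lemma}

\begin{proof}
The linear term cancels in the hypothesis, so let $a_1=0$. If the claim fails, take a
sequence of polynomials with $\max_{m\ge3}|a_m|/(1+|a_2|)\to\infty$, divide by
$\max_{m\ge3}|a_m|$, and pass to a convergent subsequence. The limit is a polynomial
$q\ne0$ with $\re q(z)\le q(\re z)$ for $|z|\le1$, and its lowest term $bz^m$ has
$m\ge3$. Letting $z\to0$ along the ray of angle $\psi$ gives
$b(\cos m\psi-\cos^m\psi)\le0$ for all $\psi$. But the bracket is positive at
$\psi=2\pi/m$ and negative at $\psi=\pi/m$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
We may assume $\varepsilon<1$. If $n<n_0$ or $\sigma\rho<1$, both assertions are
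trivial for $C\ge n_0$. In the remaining case we apply \eqref{approx} at $z$ and at
$\re z$ and obtain
\[ e^{\re K(z)}\le\frac{1+n^{-2}}{1-n^{-2}}\,e^{K(\re z)}\le e^{K(\re z)+1}\ ,\qquad|z|\le\rho\ . \]
Lemma \ref{ridge} for $p(z)=K(\rho z)$ yields $|k_m|\rho^m\le C\sigma^2\rho^2$. Hence
there is $c=c(r,\varepsilon)\in(0,1)$ such that
\begin{align}\label{cubic}
\big|K(z)-z\,\E F-\tfrac12\sigma^2z^2\big|\le\frac{C\sigma^2|z|^3}\rho\le\frac{\sigma^2|z|^2}4\ ,
\qquad|z|\le c\rho\ .
\end{align}
For real $u$ with $|u|\le c\rho$, \eqref{approx} and \eqref{cubic} give
\[ \big|\E e^{iu(F-\E F)}-e^{-\sigma^2u^2/2}\big|
\le\frac{C\sigma^2|u|^3}\rho\,e^{-\sigma^2u^2/4}+\frac{|u|}{\rho\,n^2}\ . \]
By Esseen's smoothing inequality \cite[XVI.3]{fe}, the left side of \eqref{BE} is at
most the integral of this bound against $du/|u|$ over $[-c\rho,c\rho]$, plus
$C/(\sigma\rho)$. The result is at most $C/(\sigma\rho)+2n^{-2}$, and
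$n^{-2}\le1/(\sigma\rho)$. This is \eqref{BE}.

For real $a$ with $|a|\le c\rho$, the same two estimates give
$\E e^{a(F-\E F)}\le2e^{\sigma^2a^2}$. Markov's inequality with $a=\pm x/(2\sigma)$
gives the tail bound.
\end{proof}

For the proof of Lemma \ref{key} we set up a calculus of prunings. As sample space we
take the product of the supports of the $\pi_v$, so that every outcome has positive
probability. Let $[v]=\{1,\dots,v\}$, let $\cF_v$ be generated by $\pi_1,\dots,\pi_v$,
and for a random variable $U$ put
\[ d_vU=\E[U\mid\cF_v]-\E[U\mid\cF_{v-1}]\ ,\qquad S(U)=\Big(\sum_{v\in V}(d_vU)^2\Big)^{1/2}. \]
Call $v$ \emph{occupied} if $Z_v>0$. Call it a \emph{node} if it belongs to $I$ or has
at least two occupied children. The set $\cN$ of nodes has fewer than $2n$ elements.
An occupied $v$ which is not a node has exactly one occupied child. Descending in this
way from an occupied $v$, we arrive at a first node $e(v)\le v$, where $e(v)=v$ for
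nodes. Every sample line through $v$ passes through $e(v)$. Note that $Z_v$, $e(v)$
and $\cN\cap[v]$ are $\cF_{v-1}$-measurable.

For $B\subset V$ let $Z_v^B$ be the number of sample lines which contain $v$ and avoid
$B\cap[v]$. This variable is $\cF_{v-1}$-measurable too. A family
$G=(G(B))_{B\subset V}$ of real random variables is \emph{admissible} if, for all $B$
and $v$, changing $\pi_v$ alone in an outcome with $Z_v^B=0$ does not change $G(B)$.
We also write $G$ for the variable $G(\emptyset)$. The statistic \eqref{stat} extends
to the admissible family
\[ F(B)=\sum_v\varphi_v(Z_v^B)\ . \]
The differences of a family are
\[ D_BG=\sum_{A\subset B}(-1)^{|B\setminus A|}G(A)\ ,\qquad D_eG=D_{\{e\}}G\ . \]
They are characterized by $G(A)=\sum_{B\subset A}D_BG$. For pointwise products of
families this implies
\begin{align}\label{leibniz}
D_B(G_1\cdots G_s)=\sum_{B_1\cup\dots\cup B_s=B}D_{B_1}G_1\cdots D_{B_s}G_s\ ,
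\end{align}
where the $B_i$ may overlap or be empty. Expressions such as $d_vD_BG$ are always
formed with a non-random $B$. Random sets are substituted afterwards.

Let $G$ be admissible. By the independence of the parents,
\begin{align}\label{vanish}
d_vG(B)=0\quad\text{on }\{Z_v^B=0\}\ .
\end{align}
This applies to all $B$ if $v$ is not occupied, and to all $B\ni e(v)$ if it is. For
$e\notin B$ we have
$D_{B\cup\{e\}}G=\sum_{A\subset B}(-1)^{|B\setminus A|}G(A\cup\{e\})-D_BG$. Therefore,
for every $B$,
\begin{align}\label{insert}
|d_vD_BG|=\begin{cases}|d_vD_{B\cup\{e(v)\}}G|&\text{if }Z_v>0\ ,\\ 0&\text{if }Z_v=0\ .\end{cases}
\end{align}

For $B\neq\emptyset$ put $S_B(G)=\big(\sum_{v\ge\max B}(d_vD_BG)^2\big)^{1/2}$. To
handle random sets of nodes, we list the nodes as $e_1<e_2<\cdots$. For nonempty
$J\subset[2n]$ with $\max J\le|\cN|$ let $e_J=\{e_i:i\in J\}$ and $G^J=D_{e_J}G$. Let
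$G^J=0$ if $\max J>|\cN|$. For $v\ge\max B$ the event $\{e_J=B\}$ lies in $\cF_{v-1}$,
so on this event $d_vG^J=d_vD_BG$. Consequently
\begin{align}\label{relabel}
S_{e_J}(G)\le S(G^J)\ .
\end{align}

\begin{lemma}\label{prune}
Every admissible $G$ satisfies $\Var\,G\le\E\sum_{e\in\cN}(D_eG)^2$.
\end{lemma}

\begin{proof}
By \eqref{insert} with $B=\emptyset$ and by \eqref{relabel},
\[ S(G)^2\le\sum_{e\in\cN}S_{\{e\}}(G)^2\le\sum_{i\le2n}S(G^{\{i\}})^2\ . \]
Take expectations and use $\E S(U)^2=\Var\,U\le\E U^2$.
\end{proof}

We measure the interaction of up to $j$ cuts by the random variables
\[ \Delta_j(G)=\max_{e\in\cN}\sum_{\substack{e\in B\subset\cN\\|B|\le j}}|D_BG|\ ,\qquad
\Gamma_j(G)=\max_{e\in\cN}\sum_{\substack{e\in B\subset\cN\\|B|\le j}}S_B(G)\ , \]
where the sums run over $B$.

\begin{lemma}\label{local}
For every $j\ge1$, $\Delta_j(F)$ is bounded by a constant that depends only on $r$
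and $j$.
\end{lemma}

\begin{proof}
Fix an outcome and $v\in V$. Call a nonempty $B\subset\cN$ with $|B|\le j$
\emph{active at $v$} if $\sum_{A\subset B}(-1)^{|B\setminus A|}\varphi_v(Z_v^A)\ne0$.
We show that the number of such sets is bounded in terms of $r$ and $j$.

Let $B$ be active and $b\in B$. There must be an $A\subset B\setminus\{b\}$ with
$\varphi_v(Z_v^{A\cup\{b\}})\ne\varphi_v(Z_v^A)$. Then $v$ lies on the line of $b$,
the segment of this line from $b$ to $v$ avoids $A$, and $Z_v^{A\cup\{b\}}\le r$. For
each $u\ne b$ on the segment select the line of $u$ if $u\in I$. Select also one
sample line through each occupied child of $u$ that is not on the segment. The
selected lines avoid $b$ and are disjoint before they enter the segment. So at most
$j-1$ of them meet $A\cap[v]$, and all others are counted in $Z_v^{A\cup\{b\}}$. Hence
at most $R=r+j-1$ lines were selected.

It follows that the segment contains at most $R$ nodes other than $b$, each with at
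most $R+1$ occupied children. Descending from $v$, we see that there are at most
$(R+1)^{R+1}$ nodes $b$ with this property. This bounds the number of active sets.

A set $B$ that is active at $v$ receives a contribution of at most
$2^j\|\varphi_v\|_\infty$ to $|D_BF|$, and it can contain $e$ only if $v$ is on the
line of $e$. The line of a node is part of a sample line, so summing over these $v$
gives the claim.
\end{proof}

We shall use two classical martingale inequalities. Burkholder's inequality \cite{bu}
states that $\E S(U)^q\le C_q\E|U|^q$ for $1<q<\infty$, with a constant that does not
depend on the filtration. Garsia's lemma \cite[Chapter VI]{dm} states that if
$0=A_0\le A_1\le\dots\le A_N$ is adapted and $\zeta\ge0$, then for $p\ge1$
\begin{align}\label{garsia}
\E[A_N-A_{v-1}\mid\cF_v]\le\E[\zeta\mid\cF_v]\ \text{ for all }v\ge1
\quad\Longrightarrow\quad\|A_N\|_p\le p\|\zeta\|_p\ .
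\end{align}
The next lemma is a form of the known vector-valued Burkholder inequality. We include
the short derivation.

\begin{lemma}\label{square}
For $1<q\le2<p$ and any random variables $U_1,\dots,U_k$,
\[ \Big\|\sum_{i\le k}S(U_i)\Big\|_p\le C_{p,q}\,k^{1-1/q}\,\Big\|\sum_{i\le k}|U_i|\Big\|_p\ . \]
\end{lemma}

\begin{proof}
Put $A_v=\sum_i\big(\sum_{u\le v}(d_uU_i)^2\big)^{q/2}$ and
$W_v=\E[\sum_i|U_i|^q\mid\cF_v]$. Since $x\mapsto x^{q/2}$ is subadditive,
\[ A_N-A_{v-1}\le\sum_i|d_vU_i|^q+\sum_i\Big(\sum_{u>v}(d_uU_i)^2\Big)^{q/2}. \]
Jensen's inequality for the first sum, and Burkholder's inequality given $\cF_v$ for
the second, yield $\E[A_N-A_{v-1}\mid\cF_v]\le C(W_{v-1}+W_v)$. So \eqref{garsia}
applies with $\zeta=2C\max_vW_v$. With Doob's inequality we get
$\|A_N\|_{p/q}\le C\|W_N\|_{p/q}$. It remains to note that
$\sum_iS(U_i)\le k^{1-1/q}A_N^{1/q}$ and $W_N\le(\sum_i|U_i|)^q$.
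\end{proof}

For $s\ge2$ and admissible families $G_1,\dots,G_s$ define their \emph{bracket} by
\[ [G_1,\dots,G_s](B)=\sum_{v\in V}\ \prod_{i=1}^sd_vG_i(B\cap[v])\ . \]
This family is again admissible. Indeed, suppose that $Z_u^B=0$ and change $\pi_u$.
The terms with $v<u$ do not involve $\pi_u$. For $v\ge u$ we have $Z_u^{B\cap[v]}=0$,
which is a condition on $\pi_1,\dots,\pi_{u-1}$ only. So $G_i(B\cap[v])$ is unaffected
whatever the later parents are, and hence so is $d_vG_i(B\cap[v])$.

An \emph{iterated bracket} is an expression built from $F$ by finitely many bracket
operations, such as $F$ itself or $[F,[F,F],F]$. It can be evaluated in any pedigree.
In the next two lemmas the constants depend on this expression and on $r$, $j$, $p$,
$\varepsilon$, but on nothing else.

\begin{lemma}\label{brackets}
For every iterated bracket $G$ and all $j\ge1$, $1\le p<\infty$, $\varepsilon>0$,
\begin{align}\label{good}
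\|\Delta_j(G)\|_p\le Cn^\varepsilon\ .
\end{align}
\end{lemma}

\begin{proof}
We first show that if \eqref{good} holds for all $j,p,\varepsilon$, then the same
bounds hold for $\Gamma_j(G)$. By \eqref{relabel},
\[ \Gamma_j(G)\le\max_{i\le2n}\sum_{J\ni i,\,|J|\le j}S(G^J)\ ,\qquad\text{while}\qquad
\sum_{J\ni i,\,|J|\le j}|G^J|\le\Delta_j(G)\ . \]
These sums have at most $(2n)^j$ terms. Thus Lemma \ref{square} gives
\[ \|\Gamma_j(G)\|_p\le C_{p,q}\,(2n)^{1/p+j(1-1/q)}\,\|\Delta_j(G)\|_p\ . \]
It suffices to treat large $p$, and we may take $q$ close to $1$. This proves the
assertion on $\Gamma_j(G)$.

Now we use induction on the expression $G$. Lemma \ref{local} settles $G=F$. Let
$G=[G_1,\dots,G_s]$ and $\emptyset\ne B\subset\cN$. The $v$-th term of the bracket
depends on its argument only through the intersection with $[v]$. So it contributes to
$D_BG$ only if $v\ge\max B$. From \eqref{leibniz} and \eqref{insert},
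\begin{align*}
|D_BG|&\le\sum_{B_1\cup\dots\cup B_s=B}\ \sum_{e\in\cN}\
\sum_{\substack{v\ge\max B\\ Z_v>0,\ e(v)=e}}\ \prod_{i=1}^s|d_vD_{B_i\cup\{e\}}G_i|\\
&\le\sum_{B_1\cup\dots\cup B_s=B}\ \sum_{e\in\cN}\ \prod_{i=1}^sS_{B_i\cup\{e\}}(G_i)\ .
\end{align*}
In the last step we used $v\ge e(v)$ and the inequality
$\sum_v\prod_i|a_{i,v}|\le\prod_i(\sum_va_{i,v}^2)^{1/2}$, valid for $s\ge2$.

Fix $f\in\cN$ and sum over all $B\ni f$ with $|B|\le j$. One of the $B_i$ contains
$f$, say $B_1$. For fixed $e$ and $i\ge2$, the sum of $S_{B_i\cup\{e\}}(G_i)$ over all
$B_i\subset\cN$ with $|B_i|\le j$ is at most $2\Gamma_{j+1}(G_i)$. We are left with
the sum of $S_{B_1\cup\{e\}}(G_1)$ over $B_1$ and $e$. Here each set $B_1\cup\{e\}$
contains $f$ and arises from at most $2(j+1)$ pairs $(B_1,e)$. Altogether
\[ \Delta_j(G)\le s\,2^s(j+1)\prod_{i=1}^s\Gamma_{j+1}(G_i)\ . \]
H\"older's inequality and the first part of the proof complete the induction.
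\end{proof}

Since Lemma \ref{brackets} holds in all pedigrees, it also holds conditionally. This
turns moment bounds into bounds that are valid for every outcome.

\begin{lemma}\label{sure}
For every iterated bracket $G$, every $\varepsilon>0$ and every $v\in V$,
\[ |d_vG|\le Cn^\varepsilon\qquad\text{and}\qquad
\E\Big[\sum_{u>v}(d_uG)^2\ \Big|\ \cF_v\Big]\le Cn^{1+\varepsilon}\ . \]
\end{lemma}

\begin{proof}
Fix an atom of $\cF_v$. Conditioning on it yields another pedigree, in which
$\pi_1,\dots,\pi_v$ are deterministic and $F$ is still a statistic of order $r$ and
span $1$. We mark by a prime whatever is computed in this pedigree. On the atom,
$G(B)-G'(B)$ is constant for each $B$. For $G=F$ this difference is zero. If the claim
holds for $G_1,\dots,G_s$, then $d_u'G_i'(A)=d_uG_i(A)$ for $u>v$, whereas $d_u'=0$
for $u\le v$. So $G=[G_1,\dots,G_s]$ satisfies
\begin{align}\label{freeze}
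G(B)=\sum_{u\le v}\prod_{i=1}^sd_uG_i(B\cap[u])+G'(B)
\end{align}
on the atom, and the claim follows by induction.

Hence the conditional expectation in the lemma equals $\Var'G'$. By Lemma \ref{prune}
this is at most $2n\,\E'\Delta_1(G')^2$, and Lemma \ref{brackets} gives the second
bound.

For the first bound we use induction again. By \eqref{vanish} we may work on an event
$\{Z_v>0,\ e(v)=e\}\in\cF_{v-1}$, and there $d_vG=d_v(G(\emptyset)-G(\{e\}))$. Let $U$
be obtained from $G(\emptyset)-G(\{e\})$ by removing the terms with $u<v$ of the
outermost bracket (nothing is removed if $G=F$). These terms are
$\cF_{v-1}$-measurable, so $d_vG=d_vU$. By \eqref{freeze} and \eqref{vanish}, on each
atom of $\cF_v$ within our event,
\[ \E[U\mid\cF_v]=\prod_{i=1}^sd_vG_i-\E'D_eG'\ , \]
where the product is absent if $G=F$. As $e$ is a node throughout the atom,
$|\E'D_eG'|\le\E'\Delta_1(G')$. The induction hypothesis and Lemma \ref{brackets} now
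give $|\E[U\mid\cF_v]|\le Cn^\varepsilon$ on our event. Therefore
$|d_vG|\le2Cn^\varepsilon$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{key}]
Let $M=\lceil14/\varepsilon\rceil$. Define $H_1=F$ and, for $2\le m\le M$,
\begin{align}\label{recursion}
H_m=\sum_{s=2}^m\frac{(-1)^s}s\sum_{\substack{m_1+\dots+m_s=m\\m_i\ge1}}[H_{m_1},\dots,H_{m_s}]\ .
\end{align}
Brackets are multilinear, so each $H_m$ is a fixed linear combination of iterated
brackets, and the bounds of Lemma \ref{sure} hold for it. Put
\[ K(z)=\sum_{m=1}^Mz^m\,\E H_m\ ,\quad h_v(z)=\sum_{m=1}^Mz^m\,d_vH_m\ ,\quad
Q=\sum_{v\in V}\sum_{m=1}^M(d_vH_m)^2\ . \]
Since $\E H_2=\frac12\E[F,F]=\frac12\sigma^2$, the polynomial $K$ has the required
form. In what follows $n$ is large in terms of $r$ and $\varepsilon$.

By Lemma \ref{sure}, \eqref{garsia} applies to the partial sums of $Q$ with the
constant $\zeta=n^2/(2e)$, where now $e$ is Euler's number. Thus
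$\E(Q/n^2)^k\le(k/2e)^k\le2^{-k}k!$ for all $k\ge1$, and
\begin{align}\label{expQ}
\E\exp(Q/n^2)\le2\ .
\end{align}

Let $\rho_0=n^{-\varepsilon/2}$. Lemma \ref{sure} gives $|d_vH_m|\le Cn^{\varepsilon/4}$,
so $|h_v(z)|\le\frac12$ for $|z|\le\rho_0$. On this disc the function
\[ g(z)=\sum_v\big(\log(1+h_v(z))-h_v(z)\big) \]
is analytic, and $|g(z)|\le\sum_v|h_v(z)|^2\le MQ$. Expanding the logarithm and
comparing with \eqref{recursion}, we see that
\[ g(z)=-\sum_{m=2}^Mz^mH_m+R(z)\ , \]
where $R$ collects the Taylor terms of degree greater than $M$. For $|z|\le\rho$
Cauchy's estimates give
\begin{align}\label{rest}
|R(z)|\le2MQ\Big(\frac{|z|}{\rho_0}\Big)^{M+1}\le\lambda\,\frac Q{n^2}\ ,
\qquad\text{where }\lambda=\frac{|z|}{\rho\,n^4}\ .
\end{align}
Also $\sum_vh_v(z)=\sum_{m\le M}z^mH_m-K(z)$. Adding this to $g(z)$ we find
\[ \prod_v(1+h_v(z))=\exp\big(zF-K(z)+R(z)\big)\ . \]
The $h_v(z)$ are martingale differences, so the product has expectation $1$. Therefore
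$e^{K(z)}=\E e^{zF+R(z)}$.

Let $a=\re z$, and let $\E_a$ denote expectation under the density
$e^{aF}/\E e^{aF}$. This density is at most $e^{2n}$. By \eqref{rest}, Jensen's
inequality and \eqref{expQ},
\[ \frac{|e^{K(z)}-\E e^{zF}|}{\E e^{aF}}\le\E_ae^{|R(z)|}-1
\le\big(\E_ae^{Q/n^2}\big)^\lambda-1\le(2e^{2n})^\lambda-1\le6n\lambda\ . \]
For $n\ge6$ this gives \eqref{approx}.
\end{proof}

The proof of Theorem \ref{main} is now complete, and we turn to its consequences.

\begin{proof}[Proof of Corollary \ref{sfs}]
By the Cram\'er--Wold device it is enough to prove asymptotic normality of
$W=\sum_ka_k\xi_{n,k}$ for coefficients which may depend on $n$ and satisfy
$\max_k|a_k|=1$. The variables
\[ F=\theta_n\sum_ka_k\ell_{n,k}\qquad\text{and}\qquad\tilde F=\theta_n\sum_ka_k^2\ell_{n,k} \]
are statistics of order $r$ and span $\theta_nt_n$, and
\[ s^2:=\Var\,W=\Var F+\E\tilde F\ge n^\delta(1+\theta_nt_n)^2\ . \]
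We claim that $\Var\tilde F=o(s^4)$. Otherwise, along a subsequence, the standard
deviation of $\tilde F$ is at least $cs^2\ge c\,\E\tilde F$. By Theorem \ref{main},
$\tilde F$ is then asymptotically normal, so $\Pp(\tilde F<0)$ stays bounded away from
zero. This is impossible since $\tilde F\ge0$.

Conditioning on the genealogy gives, for real $y$,
\[ \E e^{iy(W-\E W)/s}=\E\exp\Big(\frac{iy(F-\E F)}s
+\theta_n\sum_k\ell_{n,k}\Big(e^{iya_k/s}-1-\frac{iya_k}s\Big)\Big)\ . \]
The second term in the exponent has nonpositive real part. It equals
$-y^2\tilde F(1+O(1/s))/(2s^2)$, which by the claim is $-y^2\E\tilde F/(2s^2)+o_P(1)$.
Finally $\E e^{iy(F-\E F)/s}=\exp(-y^2\Var F/(2s^2))+o(1)$. This is clear along
subsequences with $\Var F=o(s^2)$, and it follows from Theorem \ref{main} along
subsequences with $\Var F\ge cs^2$. So the characteristic function tends to
$e^{-y^2/2}$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{mendel}]
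The variable $L$ is a statistic of order $1$ and span $t$, so we only need a lower
bound for its variance. Reveal the coins generation by generation, and within a
generation reveal together the coins of all genes assigned to the same individual.
Suppose that $k\ge2$ of these genes are ancestral to the sample. They all pick the
same gene with probability $2^{1-k}\in[2^{1-\nu},\frac12]$, and otherwise both genes
are picked. In the second case the conditional expectation of $L$ is larger by at
least $1$ than in the first. Indeed there is one more ancestral gene in this
generation, and an additional ancestral gene cannot decrease any later $n_g$. So the
martingale increment has conditional variance at least $2^{-\nu}$. At most $\nu$
lineages are lost in such a step, and none in the other steps. Hence
$\Var L\ge2^{-\nu}\nu^{-1}\E(n-n_t)$.
\end{proof}

For the Beta-coalescent we use the notation of \cite{ksw}. There are $\tau_n$ mergers,
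at times $T_1<T_2<\cdots$, and $T_0=0$. After $k$ mergers there are $X_k$ lineages, of
which $Y_k$ are external. With $x$ lineages present, the total merger rate is
$\lambda_x\sim x^\alpha/(\alpha\Gamma(\alpha))$, and the mean of the next decrement
$D$ of $X$ tends to $1/(\alpha-1)$ as $x\to\infty$; see \cite{dds,ke}. A decrement of
size $k$ occurs at rate
\[ \frac{x\,\Gamma(k+1-\alpha)\,\Gamma(x-k-1+\alpha)}
{\Gamma(\alpha)\Gamma(2-\alpha)\,\Gamma(k+2)\,\Gamma(x-k)}\ , \]
whence $\Pp_x(D=k)\le Ck^{-1-\alpha}$. From Theorem 3 and Lemma 4 of \cite{ksw} we
take that $\tau_n/n\to\alpha-1$ in probability and
\begin{align}\label{fluid}
\max_{0\le k<\tau_n}\Big(\Big|\frac{X_k}n-\Big(1-\frac k{\tau_n}\Big)\Big|
+\Big|\frac{Y_k}n-\Big(1-\frac k{\tau_n}\Big)^\alpha\Big|\Big)=o_P(1)\ .
\end{align}
Let $\eta_i$ be the length of the external branch of leaf $i$. Let
$\eta_i'\in[\eta_i,\infty]$ be the first time by which the lineage of $i$ has merged
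with at least two other lineages in total.

\begin{lemma}\label{tail}
Let $0<\kappa<\alpha/(\alpha-1)$. There is a constant $C$ such that
$\Pp(\eta_1'>yn^{1-\alpha})\le Cy^{-\kappa}$ for all $n$ and all $1\le y\le n^{\alpha-1}$.
\end{lemma}

\begin{proof}
Choose $\beta\in(1,\alpha)$ with $\beta>\kappa(\alpha-1)$. Treating the ranges
$D\le x/2$ and $D>x/2$ separately, we get from $\Pp_x(D=k)\le Ck^{-1-\alpha}$ that
\[ \E_x(1-D/x)^{1-\beta}=1+(\beta-1)\E_xD/x+O(x^{-\alpha})\ . \]
Given $D$, a specified lineage stays out of the next merger with probability
$(x-D-1)/x$. Since $(\beta-1)/(\alpha-1)<1$, there are $c\in(0,1)$ and $x_0\ge2$ with
\[ \E_x\Big[\frac{x-D-1}x\Big(1-\frac Dx\Big)^{-\beta}\Big]
\le\Big(1-\frac1x\Big)\E_x\Big(1-\frac Dx\Big)^{1-\beta}\le1-\frac cx\ ,\qquad x\ge x_0\ . \]
The probability that the next merger is binary and involves this lineage is at most
$2/x$, and in that case $(1-D/x)^{-\beta}\le4$.

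Let $\omega_k$ equal $8/c$, $1$ or $0$, according as the lineage of leaf $1$ has
merged with no, one or several other lineages in the first $k$ mergers. Let
$x_0\le b\le n$. By the preceding estimates, $\omega_kX_k^{-\beta}$ stopped at the
first $k$ with $X_k\le b$ is a supermartingale. So the probability that $\omega_k>0$
at this moment is at most $C(b/n)^\beta$. As long as there are $x>b$ lineages, the
lineage of leaf $1$ takes part in mergers at rate at least
$2\lambda_x/x\ge c'b^{\alpha-1}$. Therefore
\[ \Pp(\eta_1'>s)\le C(b/n)^\beta+(1+c'b^{\alpha-1}s)\exp(-c'b^{\alpha-1}s)\ . \]
Take $s=yn^{1-\alpha}$ and $b=ny^{-\kappa/\beta}$. With
$\vartheta=1-\kappa(\alpha-1)/\beta>0$ we have $b^{\alpha-1}s=y^\vartheta$ and
$b\ge n^\vartheta$. This proves the claim when $n^\vartheta\ge x_0$. The finitely many
remaining $n$ are covered by enlarging $C$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{beta}]
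Choose $\kappa$ and $\mu$ with
\[ \max\Big(2,\frac1{\alpha-1}\Big)<\kappa<\frac\alpha{\alpha-1}\ ,\qquad
\frac1\kappa<\mu<\min\Big(\frac12,\alpha-1\Big)\ , \]
and put
\[ t=n^{1-\alpha+\mu}\le1\ ,\qquad\bar\ell_n=\sum_{i\le n}(\eta_i\wedge t)\ ,\qquad
\sigma_n^2=\Var(\bar\ell_n\mid\cP)\ . \]
An external branch ends at rate at least $1$, so
$\E(\eta_1-1)^+\le\Pp(\eta_1>1)$. Thus Lemma \ref{tail} gives
\begin{align}\label{trunc}
\Pp(\ell_n\ne\bar\ell_n)\le Cn^{1-\mu\kappa}=o(1)\ ,\qquad
\E(\ell_n-\bar\ell_n)\le Ctn^{1-\mu\kappa}=o(n^{3/2-\alpha})\ .
\end{align}

Next we fix $\cP$ and approximate the coalescent by pedigrees. Keep only the finitely
many points $(s_j,p_j)$, $s_1<\dots<s_m$, with $s_j<t$ and $p_j>\delta$. Put $s_0=0$
and $s_{m+1}=t$. Generation $0$ is the sample. Generation $j$ consists of a copy of
generation $j-1$ and one new gene. Each gene of generation $j-1$ picks the new gene
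with probability $p_j$, and otherwise its own copy. Genes of generation $j$ have
lifetime $w_v=s_{j+1}-s_j$. The external length $F=\sum_vw_v1_{\{Z_v=1\}}$ of this
pedigree has order $1$ and span $t$. For a node $e$,
\[ D_eF=\sum_{v\text{ on the line of }e}w_v1_{\{Z_v=Z_e+1\}}
-\sum_{v\text{ on the line of }e}w_v1_{\{Z_v=1\}}\ . \]
With $\eta_i,\eta_i'$ taken in the pedigree, the second sum is $\eta_i\wedge t$ if $e$
is a leaf $i$, and zero otherwise. The first sum vanishes unless the branch of $e$
ends in a binary merger with the external branch of some leaf $i$. It then equals
$\eta_i'\wedge t-\eta_i\wedge t$, and $i$ determines $e$. Hence
$\sum_e(D_eF)^2\le\sum_i(\eta_i'\wedge t)^2$.

The probability that an omitted point causes a merger before time $t$ is at most
$\binom n2$ times the sum of $p^2$ over the omitted points. For almost every $\cP$
this tends to $0$ with $\delta$. All variables involved are bounded, so \eqref{BE} and
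Lemma \ref{prune} pass to the limit. We obtain, on $\{\sigma_n>0\}$,
\begin{align}\label{BEbeta}
\sup_x\big|\Pp(\bar\ell_n-\E[\bar\ell_n\mid\cP]\le\sigma_nx\mid\cP)-\Phi(x)\big|
\le Cn^\varepsilon t/\sigma_n\ ,
\end{align}
and, using Lemma \ref{tail} and $\kappa>2$,
\[ \E\sigma_n^2\le n\,\E(\eta_1'\wedge t)^2\le Cn^{3-2\alpha}\ . \]

It remains to bound $\sigma_n$ from below. Let $\cG$ be generated by $\cP$ and all
$X_k,T_k$. Given $\cG$, the lineages in the $k$-th merger form a uniformly chosen
subset of size $U_k=X_{k-1}-X_k+1$, by exchangeability. So, as in \cite{ksw},
$Y_{k-1}-Y_k$ is hypergeometric given $\cG$ and $Y_0,\dots,Y_{k-1}$. The conditional
mean of $Y_k$ is $Y_{k-1}(X_k-1)/X_{k-1}$. With $y_k=Y_{k-1}/X_{k-1}$, its conditional
variance for $k<\tau_n$ is
\[ y_k(1-y_k)\,\frac{U_k(X_{k-1}-U_k)}{X_{k-1}-1}\ge y_k(1-y_k)\ . \]
The martingale decomposition of
$\bar\ell_n=\sum_{j<\tau_n}Y_j(T_{j+1}\wedge t-T_j\wedge t)$ therefore gives
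\[ \Var(\bar\ell_n\mid\cG)\ge\sum_{1\le k<\tau_n}m_k^2\ \E[y_k(1-y_k)\mid\cG]\ , \]
where
\[ m_k=\sum_{k\le j<\tau_n}(T_{j+1}\wedge t-T_j\wedge t)\prod_{i=k+1}^j\frac{X_i-1}{X_{i-1}}\ . \]
The product is at least $\E[Y_j\mid\cG]/n$. The maximum in \eqref{fluid} is bounded,
so its conditional expectation given $\cG$ is $o_P(1)$ as well. Hence, for a suitable
$c>0$ and with probability tending to one, the products are at least $c$ for all
$j\le3\tau_n/4$, and $\E[y_k(1-y_k)\mid\cG]\ge c$ for all $\tau_n/4\le k\le\tau_n/2$.

Given the chain $X$, the holding times $T_{j+1}-T_j$ are independent and exponential
with rates $\lambda_{X_j}$. By \eqref{fluid} these rates are of order $n^\alpha$ for
$j\le3\tau_n/4$. So by Chebyshev's inequality, with probability tending to one,
\[ T_{\lfloor3\tau_n/4\rfloor}\le t\qquad\text{and}\qquad
T_{\lfloor3\tau_n/4\rfloor}-T_{\lfloor\tau_n/2\rfloor}\ge cn^{1-\alpha}\ , \]
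and then $m_k\ge c^2n^{1-\alpha}$ for all $k\le\tau_n/2$. Altogether there are $c'>0$
and events $E_n$ with $\Pp(E_n)\to1$ on which
$\Var(\bar\ell_n\mid\cG)\ge c'n^{3-2\alpha}$. Consequently
\[ \sigma_n^2\ge\E[\Var(\bar\ell_n\mid\cG)\mid\cP]\ge c'n^{3-2\alpha}\,\Pp(E_n\mid\cP)\ , \]
and $\Pp(E_n\mid\cP)\to1$ in probability.

The right side of \eqref{BEbeta} is thus $O_P(n^{\varepsilon+\mu-1/2})$, which tends
to zero for small $\varepsilon$. By \eqref{trunc} we may replace $\bar\ell_n$ by
$\ell_n$, also in the centring. This proves the conditional limit law. It implies
$\ell_n-\E[\ell_n\mid\cP]=O_P(n^{3/2-\alpha})$. Since
$\frac32-\alpha<\frac1\alpha+1-\alpha$, the last assertion follows from
\eqref{stable}.
\end{proof}

\end{document}
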